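\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\W}{\overrightarrow{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the gap theorem for Willmore Legendrian surfaces in $\mathbb{S}^5$
and the well-posedness of the Legendrian Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Y.~Luo's theorems on Willmore Legendrian surfaces. His gap theorem says that a closed Willmore Legendrian surface in $\mathbb{S}^5$ with $|A|^2\leq2$ is totally geodesic or a flat minimal torus. We observe that the Gauss--Bonnet formula reduces it to the case of spheres, which we treat directly. Neither a Simons identity nor a Bochner formula is needed, and the gap theorem for minimal surfaces is not assumed. We also prove that the Legendrian Willmore flow is well posed, by reading its leading term off the contact form. This argument applies to every 5-dimensional Sasakian manifold, Einstein or not.
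\end{abstract}

\section{Introduction}
Throughout, $\Sigma$ is a closed connected surface and $f$ is a smooth immersion of $\Sigma$ into a 5-dimensional Sasakian manifold $(M,\alpha,g_\alpha,J)$ with Reeb field $\Rb$. We write $g$ for the induced metric, $A$ for the second fundamental form, and
$$H=\tfrac12\operatorname{tr}A,\qquad S=|A|^2,\qquad A^\circ=A-Hg.$$
The Willmore operator is given in an orthonormal frame by
\begin{equation}\label{W}
\W(f)=\Delta^\nu H+\sum_{i,j}\la A^\circ_{ij},H\ra A^\circ_{ij},
\end{equation}
where $\Delta^\nu$ is the Laplacian of the normal bundle. For $M=\mathbb{S}^5$, its zeros are the critical points of the Willmore functional $\frac12\int_\Sigma|A^\circ|^2d\mu$ (cf.~\cite{Wei}).

\begin{defi}
The immersion $f$ is \textbf{Legendrian} if $f^*\alpha=0$. A Legendrian immersion is \textbf{Willmore Legendrian} if $\W(f)=0$, and \textbf{contact stationary} (csL) if $\dv JH=0$.
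\end{defi}

Luo \cite{Luo1} noticed that Willmore Legendrian surfaces are csL. His paper has three principal results: a classification of spheres, a gap theorem, and the well-posedness of a flow. We prove all three. The simplifications are in the second and the third.

\begin{thm}\label{sphere}
A csL 2-sphere in $\mathbb{S}^5$, and in particular a Willmore Legendrian 2-sphere, is totally geodesic, hence equatorial.
\end{thm}

As in \cite{Luo1,Luo2}, one first shows that the sphere is minimal. Those papers then quote Yau \cite{Yau}. We include the whole argument, which uses two classical tools, the Lagrangian angle (cf.~\cite{HL}) and the cubic Hopf differential (cf.~\cite{Yau,Ha}). We claim no novelty for it.

\begin{thm}\label{gap}
Let $\Sigma$ be a csL surface in $\mathbb{S}^5$, for instance a Willmore Legendrian surface.
\begin{enumerate}
\item[(1)] If $\int_\Sigma(2-S)\,d\mu\geq0$, then $\Sigma$ is totally geodesic or a minimal torus.
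\item[(2)] If $0\leq S\leq2$, then either $S\equiv0$, or $S\equiv2$ and $\Sigma$ is a flat minimal Legendrian torus.
\end{enumerate}
\end{thm}

Part (2) is the gap theorem. For minimal surfaces it is due to Yamaguchi, Kon and Miyahara \cite{YKM}. Luo obtained it for Willmore Legendrian surfaces in \cite{Luo1} and for csL surfaces in \cite{Luo2}, in both cases by integrating a Simons type inequality. The shortest proofs we know of come from two later papers of Luo and Sun. In \cite{LS1} they classify csL surfaces under the weaker pointwise bound $S\leq2+4|H|^2$, and in \cite{LS2} they show that complete Willmore Legendrian surfaces are minimal. Both arguments apply the Bochner formula to $JH$, and both leave the minimal case of (2) to \cite{YKM}, which rests on the Simons identity.

Our point is that these steps can all be omitted. By the Gauss--Bonnet formula, the pinching forces $\Sigma$ either to be covered by a sphere, where Theorem \ref{sphere} applies, or to have $H=0$ and $S=2$. The alternative ``spherical or flat'' for nonnegatively curved surfaces is classical. Here it gives minimality and the gap at once, including the theorem of \cite{YKM}.

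We turn to the flow. Fix a real constant $c$.

\begin{defi}
A smooth family $f_t$ of Legendrian immersions solves the \textbf{Legendrian Willmore flow} (LeW flow) if
\begin{equation}\label{flow}
\partial_tf_t=s(f_t)\Rb+\tfrac12J\nabla s(f_t),\qquad
s(f):=-\dv\big(J\W(f)+cJH\big).
\end{equation}
\end{defi}
The equation in \cite{Luo1} has $c=-4$; see Remark \ref{sign} for sign conventions.

\begin{thm}\label{wellposed}
Let $M$ be any 5-dimensional Sasakian manifold and $f_0:\Sigma\to M$ a smooth Legendrian immersion. For some $T>0$ there is a unique smooth family of Legendrian immersions $f_t$, $t\in[0,T)$, which starts at $f_0$ and solves \eqref{flow}.
\end{thm}

Luo proved this when $M$ is Einstein. We keep his reduction to a scalar equation on the 1-jet bundle, which follows L\^e \cite{Le}. To see that this equation is parabolic he uses the determinant bundle, the Legendrian angle and the Calabi--Yau cone over $M$. We replace them by the single formula \eqref{key}, a contact version of the familiar fact that the second fundamental form of a Lagrangian graph consists of the third derivatives of its potential. A related result without an Einstein condition, for a fourth order flow of Lagrangian submanifolds, is due to Chen and Warren \cite{CW}.

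\textbf{Organization.} Section 2 derives the identities we need. Section 3 proves Theorems \ref{sphere} and \ref{gap}. Section 4, which is independent of Section 3, proves Theorem \ref{wellposed}.

\section{Basic material}
\subsection{Sasakian manifolds}
Write $\la\cdot,\cdot\ra$ for $g_\alpha$ and $\bar\nabla$ for its Levi-Civita connection. On a Sasakian manifold (cf.~\cite{Bl}) the field $\Rb$ has unit length, $\alpha=\la\Rb,\cdot\ra$, and $J$ is skew-symmetric with $J\Rb=0$ and $J^2=-\mathrm{id}$ on $\ker\alpha$. We choose the sign of $J$ so that
\begin{equation}\label{sasaki}
\bar\nabla_X\Rb=JX,\qquad(\bar\nabla_XJ)Z=\alpha(Z)X-\la X,Z\ra\Rb.
\end{equation}
The first identity gives
\begin{equation}\label{dalpha}
d\alpha(X,Z)=2\la JX,Z\ra.
\end{equation}
On $\mathbb{S}^5\subset\mathbb{C}^3$ we have $\Rb(x)=J_0x$, and $J=J_0$ on $\ker\alpha$, where $J_0$ is the complex structure of $\mathbb{C}^3$.

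\subsection{Legendrian surfaces}
Let $f$ be Legendrian and let $X,Z,V$ be tangent to $\Sigma$. Since $f^*d\alpha=0$, the normal bundle is $JT\Sigma\oplus\mathbb{R}\Rb$. Since $\la A(X,Z),\Rb\ra=-\la Z,JX\ra=0$, the form $A$ takes values in $JT\Sigma$. Hence
$$H=JY\quad\text{for the tangent field}\quad Y:=-JH,$$
and $A$ is determined by the cubic form
$$\sigma(X,Z,V):=\la A(X,Z),JV\ra.$$
This form is totally symmetric, because by \eqref{sasaki}
$$\la\bar\nabla_XZ,JV\ra=-\la Z,J\bar\nabla_XV\ra=\la\bar\nabla_XV,JZ\ra.$$
The next two lemmas are known (cf.~\cite{Luo2,LS2} for the first and \cite{Le} for the second).

\begin{lem}\label{lap}
On a Legendrian surface, with $\Delta=\operatorname{tr}\nabla^2$,
\begin{equation}\label{lapH}
\Delta^\nu H=J(\Delta Y-Y)-2(\dv Y)\Rb.
\end{equation}
In particular, a Willmore Legendrian surface is csL.
\end{lem}
\begin{proof}
Taking normal parts in \eqref{sasaki} gives $\nabla^\nu_X\Rb=JX$ and $\nabla^\nu_X(JZ)=J\nabla_XZ-\la X,Z\ra\Rb$. In an orthonormal frame with $\nabla e_i=0$ at the point considered,
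$$\Delta^\nu H=\sum_i\nabla^\nu_{e_i}\big(J\nabla_{e_i}Y-\la e_i,Y\ra\Rb\big)=J\Delta Y-2(\dv Y)\Rb-JY.$$
The last term of \eqref{W} lies in $JT\Sigma$, so $\la\W(f),\Rb\ra=-2\dv Y$.
\end{proof}

\begin{lem}\label{variation}
Let $f_t$ be a family of Legendrian immersions and $h=\alpha(\partial_tf_t)$. Then the normal part of $\partial_tf_t$ is $h\Rb+\frac12J\nabla h$.
\end{lem}
\begin{proof}
The map $(x,t)\mapsto f_t(x)$ pulls $\alpha$ back to $h\,dt$, and so it pulls $d\alpha$ back to $dh\wedge dt$. Evaluating on $(X,\partial_t)$ and using \eqref{dalpha}, we get $2\la JX,\partial_tf_t\ra=X(h)$.
\end{proof}

\section{Willmore Legendrian surfaces in $\mathbb{S}^5$}
Let $f:\Sigma\to\mathbb{S}^5\subset\mathbb{C}^3$ be Legendrian. If $e_1,e_2$ is an orthonormal tangent frame, then $f,e_1,e_2$ is a unitary basis of $\mathbb{C}^3$. So the complex valued 2-form
$$\Omega(X,Z):={\det}_{\mathbb{C}}(f,X,Z)$$
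on $\Sigma$ satisfies $|\Omega(e_1,e_2)|=1$. At a point where $\nabla e_j=0$, the derivatives of this basis in $\mathbb{C}^3$ are
$$df(X)=\sum_k\la X,e_k\ra e_k,\qquad de_j(X)=-\la X,e_j\ra f+\sqrt{-1}\sum_k\sigma(X,e_j,e_k)e_k.$$
Only the diagonal coefficients enter the derivative of the determinant, and $\sum_j\sigma(X,e_j,e_j)=2\la Y,X\ra$. Thus
\begin{equation}\label{angle}
\nabla_X\Omega=2\sqrt{-1}\,\la Y,X\ra\,\Omega.
\end{equation}
By Lemma \ref{lap}, it suffices to prove Theorems \ref{sphere} and \ref{gap} under the assumption $\dv Y=0$.

\subsection{Spheres}
\begin{proof}[Proof of Theorem \ref{sphere}]
As $\Sigma$ is simply connected, $\Omega$ equals $e^{\sqrt{-1}\theta}$ times the area form for a function $\theta:\Sigma\to\mathbb{R}$. By \eqref{angle}, $\nabla\theta=2Y$. So $\theta$ is harmonic, hence constant, and $H=0$.

Let $w$ be a local conformal coordinate. Regard $f$ as a map into $\mathbb{R}^6$, and extend $\la\cdot,\cdot\ra$, $J_0$ and $\sigma$ complex linearly. Minimality means $f_{w\bar w}=-\rho f$, where $\rho=\la f_w,f_{\bar w}\ra$. The function $q:=\sigma(\partial_w,\partial_w,\partial_w)=\la f_{ww},J_0f_w\ra$ therefore satisfies
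$$q_{\bar w}=-\la(\rho f)_w,J_0f_w\ra-\rho\la f_{ww},J_0f\ra=0.$$
Here the first term vanishes because $JT\Sigma$ is orthogonal to $f$ and $T\Sigma$, and the second because $\la A,\Rb\ra=0$. So $q\,dw^3$ is a holomorphic cubic differential on the Riemann sphere, and $q=0$. Every component of $\sigma$ other than $q$ and $\bar q$ involves both $\partial_w$ and $\partial_{\bar w}$, and vanishes since $A(\partial_w,\partial_{\bar w})=\rho H=0$. Hence $A=0$.
\end{proof}

\subsection{The gap theorem}
\begin{proof}[Proof of Theorem \ref{gap}]
If $\chi(\Sigma)>0$, the universal cover of $\Sigma$ is a csL 2-sphere, and $S\equiv0$ by Theorem \ref{sphere}.

Suppose that $\chi(\Sigma)\leq0$. The Gauss equation $2K=2-S+4|H|^2$ and the Gauss--Bonnet formula give
\begin{equation}\label{GB}
\int_\Sigma(2-S)\,d\mu+4\int_\Sigma|H|^2d\mu=4\pi\chi(\Sigma)\leq0.
\end{equation}
Both integrals are nonnegative, so both vanish. Thus $H=0$ and $\chi(\Sigma)=0$. In case (2) we also get $S\equiv2$, and then $K\equiv0$. Finally, $\Omega$ is parallel by \eqref{angle}, so its real or its imaginary part is a nowhere vanishing real 2-form. Hence $\Sigma$ is orientable, and it is a torus.
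\end{proof}

\begin{rem}
By \eqref{GB}, every minimal Legendrian torus has $\int_\Sigma(2-S)\,d\mu=0$. So the converse of (1) holds as well.
\end{rem}

\section{The LeW flow}
We use two general results, as does \cite{Luo1}. The first is the Legendrian neighborhood theorem. Let $J^1\Sigma=T^*\Sigma\times\mathbb{R}$, with local coordinates $(x^i,p_i,z)$ and contact form $\vartheta=dz-p_i\,dx^i$. Repeated indices are summed.

\begin{thm}[cf.~\cite{Gei}, Section 2.5]\label{nbhd}
A Legendrian embedding of $\Sigma$ into a contact manifold $(N,\alpha)$ extends to a contactomorphism from a neighborhood of the zero section of $J^1\Sigma$ onto an open subset of $N$.
\end{thm}

The second is short time existence for quasilinear parabolic equations. It goes back to Huisken and Polden \cite{HP}, whose proof was completed by Mantegazza and Martinazzi. We state the case of order six.

\begin{thm}[\cite{MM}, Theorem 1.1]\label{parabolic}
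Let $D$ be the Levi-Civita connection of a metric $g_0$ on $\Sigma$. Let the positive definite tensor $E^{ij}$ and the function $b$ depend smoothly on $(x,u,Du,\dots,D^5u)$. Then for smooth initial data the equation
$$\partial_tu=E^{ij}E^{kl}E^{mn}D^6_{ijklmn}u+b$$
has a unique smooth solution for a short time.
\end{thm}

The normal exponential map of $f_0$ is a local diffeomorphism near the zero section of the normal bundle. That section is embedded, and it is Legendrian for the pullback of $\alpha$. So Theorem \ref{nbhd} provides a neighborhood $U\subset J^1\Sigma$ of the zero section and a local diffeomorphism $\Phi:U\to M$ extending $f_0$, with
$$\Phi^*\alpha=\lambda\vartheta\quad\text{for a nowhere vanishing function }\lambda.$$
We pull the Sasakian structure back to $U$ by $\Phi$. A function $u$ on $\Sigma$ which is small in $C^1$ defines a Legendrian graph $F=j^1u:x\mapsto(x,du,u)$ in $U$. Subscripts on $u$ and $F$ denote partial derivatives in $x$. The symbol $O_k$ stands for any smooth function of $x$ and the derivatives of $u$ of order at most $k$.

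\begin{lem}\label{symbol}
For $F=j^1u$ we have $s(F)=\frac\lambda4\,g^{ij}g^{kl}g^{mn}u_{ijklmn}+O_5$.
\end{lem}
\begin{proof}
From $F_j=\partial_{x^j}+u_{jl}\partial_{p_l}+u_j\partial_z$ we get $g_{ij}=O_2$ and $\bar\nabla_{F_i}F_j=u_{ijl}\partial_{p_l}+O_2$. Both $F_k$ and $\partial_{p_l}$ lie in $\ker\vartheta$, so $d\alpha(F_k,\partial_{p_l})=\lambda\,d\vartheta(F_k,\partial_{p_l})=\lambda\delta_{kl}$. By \eqref{dalpha},
\begin{equation}\label{key}
\sigma_{ijk}=\tfrac12\,d\alpha(F_k,\bar\nabla_{F_i}F_j)=\tfrac\lambda2\,u_{ijk}+O_2.
\end{equation}
Hence $A=O_3$ and
$$Y^k=\tfrac12g^{ij}g^{kl}\sigma_{ijl}=\tfrac\lambda4\,g^{ij}g^{kl}u_{ijl}+O_2.$$
By \eqref{W} and \eqref{lapH}, $J\W(F)+cJH=-\Delta Y+O_3$, so $s(F)=\dv\Delta Y+O_4$. The Christoffel symbols of $g$ are $O_3$. Therefore sixth derivatives occur in $\dv\Delta Y=g^{mn}\nabla_k\nabla_m\nabla_nY^k$ only when all three derivatives fall on $u_{ijl}$.
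\end{proof}

\begin{proof}[Proof of Theorem \ref{wellposed}]
For a short time, any smooth family of Legendrian immersions starting at $f_0$ has the form
\begin{equation}\label{rep}
f_t=\Phi\circ F(\cdot,t)\circ\psi_t,\qquad F=j^1u,\qquad u(\cdot,0)=0,\qquad\psi_0=\mathrm{id},
\end{equation}
where the $\psi_t$ are diffeomorphisms of $\Sigma$. Indeed, since $\Sigma$ is compact, $f_t$ lifts through $\Phi$ for small $t$ to a family $\tilde f_t$ starting at the zero section. Its projection $\psi_t$ to $\Sigma$ is $C^1$ close to the identity, hence a diffeomorphism. Then $\tilde f_t\circ\psi_t^{-1}$ is a section of $J^1\Sigma$ on which $\vartheta$ vanishes, that is, the 1-jet of a function. Conversely, every family \eqref{rep} is Legendrian.

By Lemma \ref{variation}, a Legendrian family solves \eqref{flow} exactly when $\alpha(\partial_tf_t)=s(f_t)$ and the tangential part of $\partial_tf_t$ vanishes. Now $\alpha(\partial_tF)=\lambda\,\partial_tu$, the form $\alpha$ annihilates tangent vectors, and $s(F\circ\psi_t)=s(F)\circ\psi_t$. So for \eqref{rep} the two conditions read
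\begin{equation}\label{system}
\partial_tu=\lambda^{-1}s(j^1u),\qquad\partial_t\psi_t=-X_t\circ\psi_t,
\end{equation}
where $dF(X_t)$ is the tangential part of $\partial_tF$.

The first equation does not involve $\psi_t$. Fix a metric $g_0$ on $\Sigma$. Since $D^6_{ijklmn}u=u_{ijklmn}+O_5$, Lemma \ref{symbol} puts this equation in the form of Theorem \ref{parabolic}, with $E^{ij}=4^{-1/3}g^{ij}$, as long as $(x,du,u)\in U$. To define the coefficients everywhere, take $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$ and $\eta=1$ near the zero section, and replace $E$ and $b$ by $\eta E+(1-\eta)g_0^{-1}$ and $\eta b$. For a short time this has no effect on smooth solutions starting at $0$. So the first equation has a unique smooth solution $u$ for a short time. Given $u$, the second equation is an ordinary differential equation on the closed surface $\Sigma$, and it determines the diffeomorphisms $\psi_t$ uniquely.

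Thus \eqref{flow} has a solution on some interval $[0,T)$, and any two solutions agree near $t=0$. If two solutions agree on $[0,t_*)$ with $t_*<T$, they agree at $t_*$ by continuity. The same argument with initial immersion $f_{t_*}$ shows that they agree beyond $t_*$. Hence they agree on $[0,T)$.
\end{proof}

\begin{rem}\label{sign}
Both signs of $J$ occur in the literature, and \cite{Luo1} quotes $\bar\nabla\Rb=-J$. However, the flow in that paper is built on Legendrian variations of the form $h\Rb+\frac12J\nabla h$. By the proof of Lemma \ref{variation}, this requires the sign in \eqref{sasaki}. With that sign, Lemma \ref{lap} gives
$$\int_\Sigma\la\W(f),h\Rb+\tfrac12J\nabla h\ra\,d\mu=\tfrac12\int_\Sigma h\,\dv\big(J\W(f)+4JH\big)\,d\mu,$$
so the gradient flow in $\mathbb{S}^5$ corresponds to $c=4$. We left $c$ free in order to cover both this value and the value $-4$ in \cite{Luo1}. The proof is also unchanged if one adds to \eqref{W} the ambient curvature terms which appear in the first variation outside space forms, since these are $O_3$.
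\end{rem}

\end{document}
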